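# Random automorphisms without local finiteness, and a negative answer to Darji's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darji, Elekes, Kalina, Kiss and Vidnyánszky characterized the locally finite Fraïssé limits in which almost every automorphism has finitely many finite orbits. We extend their equivalence to structures of finite length and to tuples of automorphisms. In their original setting we determine exactly which orbit types are not Haar null. We also answer Darji's question negatively: some uncountable closed subgroup of $S_\infty$ is not the union of a meager set and a Haar null set. Such a decomposition does exist in every uncountable Polish group that involves $S_\infty$ or has a complete left-invariant metric.

## 1. Introduction

A subset of a Polish group is *Haar null* if it lies in a Borel set $B$ for which some Borel probability measure $\mu$ satisfies $\mu(gBh)=0$ for all $g,h$. These sets form a σ-ideal containing no nonempty open set. "Almost every" refers to this ideal. A set containing a two-sided translate of every compact set is not Haar null, since every probability measure gives some compact set positive mass.

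Throughout, $\Omega$ is countably infinite and $G\le\operatorname{Sym}(\Omega)$ is closed. For finite $C\subseteq\Omega$, let $G_C$ be the pointwise stabilizer of $C$, and let $\operatorname{acl}(C)$ be the union of the finite $G_C$-orbits. The group has the *finite algebraic closure property* (FACP) if every $\operatorname{acl}(C)$ is finite.

A Fraïssé limit has the *cofinal strong amalgamation property* (CSAP) if every member of its age embeds in a member $B$ such that any two extensions of $B$ in the age can be amalgamated with intersection exactly $B$.

### Previous results

Dougherty and Mycielski [7] proved that almost every element of $S_\infty$ has finitely many finite cycles and infinitely many infinite cycles. They also proved that each such cycle type is not Haar null.

The most general extension I know is the main theorem of [4].

> **Theorem ([4]).** Almost every element of $G$ has finitely many finite orbits if and only if $G$ has the FACP. For the automorphism group of a locally finite Fraïssé limit, this is equivalent to the CSAP. These conditions imply that almost every element has infinitely many infinite orbits.

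The non-Haar-null conjugacy classes were determined for the automorphism groups of $(\mathbb Q,<)$ and of the random graph in [5].

Darji asked whether every uncountable Polish group is the union of a meager set and a Haar null set; see [3, 4, 6]. This is classical for locally compact groups. It was also known for:

- the groups covered by the method of Cohen and Kallman [3], including groups with a two-sided invariant metric and $U(\ell^2)$;
- FACP groups in which the elements with infinitely many fixed points are dense [4];
- the orientation-preserving homeomorphism groups of the interval and the circle [6].

### New results

A *closure of finite length* for $G$ assigns a set $\operatorname{cl}(A)\subseteq\Omega$, called a *flat*, to each finite $A\subseteq\Omega$, subject to three conditions.

1. $A\subseteq\operatorname{cl}(A)$, and $B\subseteq\operatorname{cl}(A)$ implies $\operatorname{cl}(B)\subseteq\operatorname{cl}(A)$.
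2. $\operatorname{cl}(gA)=g\operatorname{cl}(A)$ for $g\in G$.
3. For each flat $X$, the supremum $\ell(X)$ of the lengths $n$ of chains of flats $X_0\subsetneq\dots\subsetneq X_n=X$ is finite.

A set is *bounded* if it lies in a flat. For finite $C$, let $\operatorname{bcl}(C)$ be the union of the bounded $G_C$-orbits. Every $G$ has the *trivial closure* $\operatorname{cl}(A)=A$, for which bounded means finite and $\operatorname{bcl}=\operatorname{acl}$.

A tuple $\mathbf g\in G^d$ defines an action of the free group $F_d$ on $\Omega$. Its *Schreier graph* has an edge labelled $i$ from $x$ to $g_ix$ for each $x\in\Omega$ and $i\le d$. A *line* is a bi-infinite non-backtracking walk in this graph; edges may be traversed in either direction. The *core* of $\mathbf g$ is the set of vertices on bounded lines.

For $d=1$ the core is the union of the bounded orbits. In general it contains every cycle and every bounded orbit. Thus an orbit disjoint from the core is unbounded and *free*, meaning that $F_d$ acts freely on it.

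**Theorem 1.** *Fix a closure of finite length for $G$ and an integer $d\ge1$. The following are equivalent.*

*(a) Almost every $\mathbf g\in G^d$ has bounded core.*

*(b) $\operatorname{bcl}(C)$ is bounded for every finite $C$.*

*(c) For every finite $C$ there is a bounded set $Z$ such that, for all flats $X,Y$, some $v\in G_C$ satisfies $vX\cap Y\subseteq Z$.*

*If $G=\operatorname{Aut}(M)$ for a Fraïssé limit $M$ and $\operatorname{cl}(A)$ is the substructure $\langle A\rangle$ generated by $A$, they are also equivalent to:*

*(d) $M$ has the CSAP.*

*Under these conditions, for almost every $\mathbf g\in G^d$, every unbounded orbit of every $G_C$ meets infinitely many free, unbounded $F_d$-orbits. In particular, if $\Omega$ is unbounded, almost every tuple has infinitely many free orbits.*

The theorem of [4] is the case where $d=1$ and all flats are finite. Section 4 shows that finite length cannot be omitted.

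The following structures fail the FACP, but their automorphism groups satisfy Theorem 1(c).

| Structure | $\operatorname{cl}(A)$ |
|---|---|
| Vector space of dimension $\aleph_0$ over a countably infinite field | linear span |
| Countable algebraically closed field of infinite transcendence degree | field-theoretic algebraic closure |
| Free group of rank $\aleph_0$ | smallest free factor containing $A$ |

The length of a flat is its dimension, transcendence degree or rank. To check (c), fix a basis $e_1,e_2,\dots$ of the appropriate kind. Choose $n$ with $C\subseteq Z=\operatorname{cl}\{e_1,\dots,e_n\}$. Given $X,Y\subseteq\operatorname{cl}\{e_1,\dots,e_m\}$, take an automorphism that fixes $Z$ pointwise and sends $e_{n+1},\dots,e_m$ to basis elements beyond $e_m$.

For example, almost every automorphism of such a vector space has a largest finite-dimensional invariant subspace. Almost every automorphism of such a field has a fixed field of finite transcendence degree.

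The next theorem extends the second Dougherty–Mycielski theorem to all FACP groups and all $d$. Here we use the trivial closure. The *orbit type* of a tuple is the isomorphism type of the $F_d$-set it defines. Call a type *tame* if it has finite core and infinitely many orbits.

**Theorem 2.** *Let $G$ have the FACP. There are countably many tame types, and almost every tuple in $G^d$ is tame. The set of tuples of a given orbit type is not Haar null if and only if it is nonempty and the type is tame.*

*For $d=1$, the non-Haar-null cycle types are exactly those consisting of infinitely many infinite cycles together with the cycles of $f|_B$, where $f\in G$ and $B=\operatorname{acl}(B)=fB$ is finite.*

A Polish group *involves* $S_\infty$ if some closed subgroup has a continuous homomorphism onto $S_\infty$.

**Theorem 3.** *An uncountable Polish group is the union of a meager set and a Haar null set if*

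*(i) it involves $S_\infty$, or*

*(ii) it has a compatible complete left-invariant metric.*

*Case (i) includes every group satisfying the conditions of Theorem 1 with $\Omega$ unbounded, and hence every FACP group.*

This removes the density hypothesis from the decomposition in [4]. Unlike [4], we do not assert that the two pieces are conjugacy invariant.

**Theorem 4.** *There is an uncountable closed subgroup $G\le\operatorname{Aut}(\mathbb Q,<)$ in which every comeager set contains a two-sided translate of every compact set. Every Haar null subset of $G$ is meager, so Darji's question has a negative answer.*

## 2. A separation lemma

Fix a closure of finite length. Finite unions of bounded sets are bounded. The function $\ell$ is $G$-invariant and strictly increasing on flats. We need three elementary facts.

**(F1)** A bounded set $W$ that contains $\operatorname{cl}(A)$ for every finite $A\subseteq W$ is a flat. Indeed, if $A\subseteq W$ maximizes $\ell(\operatorname{cl}(A))$, then $W=\operatorname{cl}(A)$.

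**(F2)** The intersection of a nonempty family of flats is a flat, by (F1). It equals the intersection of a finite subfamily: take a finite intersection of least length.

**(F3)** The operator $\operatorname{bcl}$ is monotone and $G$-equivariant, and $\operatorname{cl}(C)\subseteq\operatorname{bcl}(C)$. If $\operatorname{bcl}(C)$ is bounded, it is a flat. Indeed, for finite $A\subseteq\operatorname{bcl}(C)$, the set $G_CA$ lies in a flat, which then contains $G_C\operatorname{cl}(A)$. So (F1) applies.

For the trivial closure, part (i) below is P. M. Neumann's separation lemma [11].

**Lemma 5.** *Let $V\le G$, and let $Z$ be the union of the bounded $V$-orbits. Say that $Y$ hits $X$ if $X\cap Y\not\subseteq Z$. Let $X$ be a flat.*

*(i) For every bounded $Y$, some $v\in V$ satisfies $vX\cap Y\subseteq Z$.*

*(ii) For every $N$ there are $v_1,\dots,v_N\in V$ such that every flat $Y$ hits $v_jX$ for at most $\ell(Y)$ indices $j$.*

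*Proof.* (i) It suffices to show that for each $r\ge 0$ there is a nonempty finite $T\subseteq V$ such that no flat of length less than $r$ hits all the sets $tX$, $t\in T$. We use induction on $r$. For $r=0$, take $T=\{1\}$.

Suppose $T$ works for $r$. Let $W$ be a flat containing every $tX$, $t\in T$. The set $\bigcap_{v\in V}vW$ is bounded and $V$-invariant, so it lies in $Z$. By (F2), there is a nonempty finite $T'\subseteq V$ with $\bigcap_{v\in T'}vW\subseteq Z$.

Suppose a flat $Y$ of length at most $r$ hits $vtX$ for all $v\in T'$ and $t\in T$. For each $v\in T'$, the flat $v^{-1}Y\cap W$ hits every $tX$. It therefore has length at least $r$, so it equals $v^{-1}Y$. Hence $Y\subseteq\bigcap_{v\in T'}vW\subseteq Z$. But a subset of $Z$ hits nothing. Thus $T'T$ works for $r+1$.

(ii) Put $Y_0=\operatorname{cl}(\emptyset)$. Recursively choose $v_j\in V$ with $v_jX\cap Y_{j-1}\subseteq Z$, and a flat $Y_j\supseteq Y_{j-1}\cup v_jX$. If $Y$ hits $v_jX$, then $Y\cap Y_{j-1}\subsetneq Y\cap Y_j$. This can happen at most $\ell(Y)$ times. ∎

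## 3. Proof of Theorem 1

### 3.1. The implications other than (a) from (b)

**(a)⇒(b).** The set $(G_C)^d$ is nonempty and open, so it contains a tuple $\mathbf g$ with bounded core. For $x\in\operatorname{bcl}(C)$, the line $(g_1^jx)_{j\in\mathbb Z}$ is bounded. So $\operatorname{bcl}(C)$ lies in the core.

**(b)⇒(c).** Apply Lemma 5(i) with $V=G_C$.

**(c)⇒(b).** Let $O$ be a bounded $G_C$-orbit, and let $X\supseteq O$ be a flat. Then $O\subseteq vX\cap X$ for all $v\in G_C$, so $O\subseteq Z$.

Now let $G=\operatorname{Aut}(M)$ and $\operatorname{cl}(A)=\langle A\rangle$. By ultrahomogeneity, any extension in the age of a finitely generated $B\subseteq M$ embeds in $M$ over $B$.

**(b)⇒(d).** Given a finite $C_0$, use (F3) to write $B=\operatorname{bcl}(C_0)=\langle C\rangle$ with $C$ finite. The group $G_{C_0}$ preserves $B$, so it normalizes $G_C$, the pointwise stabilizer of $B$. It therefore preserves the bounded set $\operatorname{bcl}(C)$. Hence $\operatorname{bcl}(C)=B$.

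For finitely generated substructures $X,Y\supseteq B$, Lemma 5(i) now gives $v\in G_C$ with $vX\cap Y=B$. The structure $\langle vX\cup Y\rangle$ is the required amalgam.

**(d)⇒(c).** Given $C$, choose a finitely generated $B\subseteq M$ that contains $C$ and over which strong amalgamation holds. We may enlarge $X,Y$ to contain $B$. Amalgamate them strongly over $B$ and embed the result in $M$ over $Y$. The resulting embedding of $X$ extends to an automorphism $v\in G_C$ with $vX\cap Y=B$.

It remains to deduce (a) and the final assertion from (b). The use of a random back-and-forth construction and the Borel–Cantelli lemma comes from [7, 4]. A related deterministic construction of free actions appears in [8].

### 3.2. A back-and-forth construction

Assume (b), so that every $\operatorname{bcl}(A)$ is a flat. Enumerate $\Omega=\{\omega_1,\omega_2,\dots\}$. Let $S=\{1,\dots,d,\bar1,\dots,\bar d\}$, with the involution $s\mapsto\bar s$.

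A *state* consists of elements $p_s\in G$ and finite sets $A_s$, for $s\in S$, such that
$$p_{\bar s}=p_s^{-1},\qquad A_{\bar s}=p_sA_s.$$
A *step with letter $s$* chooses a finite $A\supseteq A_s$ and an element $v\in G_{A_s}$. It replaces $(p_s,A_s)$ by $(p_sv,A)$ and updates $(p_{\bar s},A_{\bar s})$ accordingly. For every $t\in S$, the new $A_t$ contains the old one, and $p_t$ is unchanged on the old $A_t$.

A *run* is an infinite sequence of steps in which every letter occurs infinitely often and the set $A$ chosen at step $n$ contains $\omega_1,\dots,\omega_n$. Write $(p_s^n,A_s^n)$ for the state after step $n$.

For each $s$, the sets $A_s^n$ exhaust $\Omega$. So $p_s^n$ and its inverse converge pointwise. As $G$ is closed, the limit $q_s$ lies in $G$. It agrees with $p_s^n$ on $A_s^n$, and $q_{\bar s}=q_s^{-1}$.

For $u=(u_s)\in G^S$, put
$$g_s=u_{\bar s}q_su_s^{-1},\qquad X_s^n=u_s\operatorname{bcl}(A_s^n),\qquad T_n=\bigcup_{s\in S}X_s^n.$$
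As $u$ varies, $\mathbf g=(g_1,\dots,g_d)$ ranges over all two-sided translates of $\mathbf q=(q_1,\dots,q_d)$. We have $g_{\bar s}=g_s^{-1}$ and, by equivariance, $g_sX_s^n=X_{\bar s}^n$.

Let $\Gamma_n$ be the subgraph of the Schreier graph of $\mathbf g$ with vertex set $T_n$ and edges $x\to g_ix$ for $i\le d$ and $x\in X_i^n$. These graphs increase to the whole Schreier graph.

Suppose step $n$ has letter $s$. The edges added at this step match $X_s^n\setminus X_s^{n-1}$ bijectively with $X_{\bar s}^n\setminus X_{\bar s}^{n-1}$. Call the points of the latter set *heads*, and call the points of $X_s^n\setminus T_{n-1}$ *roots*. The step is *good for $u$* if no head lies in $T_{n-1}\cup X_s^n$.

In terms of the state before the step, the set of heads is
$$u_{\bar s}p_s\bigl(v\operatorname{bcl}(A)\setminus\operatorname{bcl}(A_s)\bigr).$$
So the step is good exactly when $v\operatorname{bcl}(A)\setminus\operatorname{bcl}(A_s)$ misses all the flats
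$$(u_{\bar s}p_s)^{-1}u_t\operatorname{bcl}(A_t)\quad(t\in S),\qquad (u_{\bar s}p_s)^{-1}u_s\operatorname{bcl}(A).\tag{1}$$
These flats do not depend on $v$, and their lengths do not depend on $u$.

**Lemma 6.** *Suppose all steps $n>m$ are good for $u$. Then every bounded line of $\mathbf g$ lies in $\Gamma_m$. The roots of the steps $n>m$ lie in pairwise distinct orbits, all disjoint from $T_m$.*

*Proof.* For $n>m$, the graph $\Gamma_n$ arises from $\Gamma_{n-1}$ by first adding the roots as isolated vertices and then attaching each head as a new vertex of degree one. Neither operation joins two existing components. This proves the second assertion.

A line contained in $\operatorname{cl}(F)$ lies in $\Gamma_n$ as soon as $u_s^{-1}F\subseteq A_s^n$ for every $s$. A line in $\Gamma_n$ cannot visit a vertex of degree one. So if $n>m$, it uses no edge added at step $n$ and lies in $\Gamma_{n-1}$. Descending induction proves the first assertion. ∎

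### 3.3. The random run

Let $\mathcal O$ be the family of all unbounded orbits of the groups $G_C$, with $C$ finite. It is countable and $G$-invariant. Fix a sequence of letters in which each occurs infinitely often. Assign to each $O\in\mathcal O$ infinitely many steps with letter $1$, using disjoint sets of steps for different $O$.

Start with $p_s=1$ and $A_s=\emptyset$ for all $s$. At step $n$, with letter $s$, put
$$L=\sum_{t\in S}\ell(\operatorname{bcl}(A_t)).$$

**Choice of $A$.** Take a finite $A\supseteq A_s\cup\{\omega_1,\dots,\omega_n\}$. If the step is assigned to $O=G_Cx$, also include points $x_1,\dots,x_{L+1}\in O$ such that every flat $Y$ contains $x_j$ for at most $\ell(Y)$ indices $j$. To obtain them, apply Lemma 5(ii) to $G_C$ and $\operatorname{cl}\{x\}$, and set $x_j=v_jx$.

For any $u$, the set $u_1^{-1}T_{n-1}$ is a union of flats of total length $L$, so it omits some $x_j$. Thus a step assigned to $O$ always has a root in $u_1O$.

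**Choice of $v$.** Apply Lemma 5(ii) to $G_{A_s}$ and $\operatorname{bcl}(A)$, with
$$N=2^n\bigl(L+\ell(\operatorname{bcl}(A))+1\bigr).$$
Take $v=v_j$, where $j$ is uniformly distributed on $\{1,\dots,N\}$. The flats (1) have total length $L+\ell(\operatorname{bcl}(A))$. So for each fixed $u$, the step fails to be good with conditional probability at most $2^{-n}$.

Make all the nonrandom choices by a fixed rule. Then $\mathbf q$ is a continuous function of the sequence of random indices. Its law $\mu$ is a Borel probability measure on $G^d$, defined without reference to $u$.

Let $E$ be the set of tuples whose core is bounded and for which every $O\in\mathcal O$ meets infinitely many orbits disjoint from the core. This set is Borel. Indeed, for a point $x$ and a flat $X$, the existence of a line in $X$ through $x$ is a closed condition on $\mathbf g$, by König's lemma. There are only countably many flats, and all remaining quantifiers are countable.

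Fix $u$. By the Borel–Cantelli lemma, almost surely all steps after some $m$ are good. By Lemma 6, the core of $\mathbf g$ then lies in the bounded set $T_m$, and each $u_1O$, $O\in\mathcal O$, meets infinitely many orbits disjoint from $T_m$. Since $u_1\mathcal O=\mathcal O$, we have $\mathbf g\in E$.

Thus every two-sided translate of $E$ has $\mu$-measure one. This proves (a) and the assertion about unbounded orbits. Finally, if $\Omega$ is unbounded, then $\Omega\ne\operatorname{bcl}(\emptyset)$, so $\mathcal O$ is nonempty. ∎

## 4. Finite length cannot be omitted

**Proposition 7.** *There is a Fraïssé limit with strong amalgamation for which the following set is not Haar null: the automorphisms whose fixed points lie in no single finitely generated substructure.*

*Proof.* Consider structures with a unary predicate $P$ and unary functions $f_j$, $j\in\mathbb N$, satisfying these conditions:

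- each $f_j$ is the identity outside $P$;
- for $a\in P$, the points $f_j(a)$ are distinct and lie outside $P$;
- the sets $R(a)=\{f_j(a):j\in\mathbb N\}$, $a\in P$, have pairwise finite intersections.

There are countably many finitely generated such structures up to isomorphism. If $a\in P$ lies outside a finitely generated substructure $B$, then $R(a)\cap B$ is finite. So disjoint union over $B$ gives strong amalgamation. Let $G$ be the automorphism group of the Fraïssé limit.

Fix a compact $K\subseteq G$ and a finite set $F$. Given $h_0\in G$ and a finite set $A$, choose
$$a\in P\setminus(h_0A\cup F\cup K^{-1}A).$$
List the finite set $Ka$ as $a_1,\dots,a_n$. For distinct and sufficiently large $j_1,\dots,j_n$, the map
$$h_0|_{\langle A\rangle}\ \cup\ \{f_{j_i}(a_i)\mapsto f_{j_i}(a):i\le n\}$$
is an isomorphism between finitely generated substructures, and no $f_{j_i}(a)$ lies in $\langle F\rangle$. If $h\in G$ extends this map and $ka=a_i$, then $hk$ fixes $f_{j_i}(a)$.

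Hence, for a dense open set of $h$, every element of $hK$ fixes a point outside $\langle F\rangle$. By the Baire category theorem, one $h$ works for all $F$. The set in the statement therefore contains a translate of every compact set. ∎

## 5. Proof of Theorem 2

Let $G$ have the FACP, and use the trivial closure. The operator $\operatorname{acl}$ is idempotent, because $G_{\operatorname{acl}(C)}$ has finite index in $G_C$.

**Lemma 8.** *Let $\mathbf f\in G^d$, and let $B=\operatorname{acl}(B)$ be finite. Let $\Gamma$ be the labelled graph with edges $x\to f_ix$ for $x\in B$ and $i\le d$. Let $E$ be the set of tuples that agree with $\mathbf f$ on $B$, have infinitely many orbits, and have all their bounded lines in $\Gamma$. Then $E$ is not Haar null.*

*Proof.* The subgroup $(G_B)^d$ has countable index. So every Borel probability measure on $G^d$ gives positive mass to a translate of some compact $K\subseteq(G_B)^d$. It suffices to find, for each such $K$, a tuple $\mathbf q$ with $\mathbf qK\subseteq E$.

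Use the construction of §3.2, starting from $p_i=f_i$ and $A_i=B$ for $i\le d$. For $\mathbf k\in K$, put $u_i=k_i^{-1}$ and $u_{\bar i}=1$. Then $\mathbf g=\mathbf q\mathbf k$ and $\Gamma_0=\Gamma$.

At each step choose $A$ so large that $|A|>\sum_t|\operatorname{acl}(A_t)|$. This produces a root for every $\mathbf k$. By compactness, the union of the sets (1) over all $\mathbf k\in K$ is finite. So Lemma 5(i) gives one $v$ that makes the step good for every $\mathbf k$.

Lemma 6 with $m=0$ now gives $\mathbf qK\subseteq E$. ∎

Call the labelled graph formed by the vertices and edges of all bounded lines the *core graph*. It determines the non-free orbits up to isomorphism.

To see this, note that an orbit is non-free exactly when it contains a cycle. Any non-backtracking walk between vertices on cycles extends to a bounded line, by going around those cycles forever in suitable directions. Hence the components of the core graph correspond to the non-free orbits. Moreover, the stabilizer in $F_d$ of a vertex on a cycle can be read from the closed walks at that vertex in the core graph.

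A tame tuple has infinitely many free orbits, so its type is determined by its finite core graph. There are therefore countably many tame types. By Theorem 1, almost every tuple is tame, so every other type is Haar null.

Now let $\mathbf f\in G^d$ be tame, and choose a finite $B=\operatorname{acl}(B)$ containing its core. Every tuple in the set $E$ of Lemma 8 is tame and has the same core graph as $\mathbf f$, namely the union of the lines in $\Gamma$. So the type of $\mathbf f$ is not Haar null.

For $d=1$, Lemma 8 shows that each listed cycle type is not Haar null. Conversely, let $f$ be tame, and let $B$ be its finite set of periodic points. Then $fB=B$. Some positive power of $f$ lies in $G_B$, so every point of $\operatorname{acl}(B)$ is periodic. Thus $B=\operatorname{acl}(B)$. ∎

## 6. Proof of Theorem 3

Let $P$ be an uncountable Polish group. Fix a sequence $(z_i)_{i\ge1}$ in $P$ whose tails are all dense. In each case we construct a comeager Haar null set.

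### 6.1. Groups involving $S_\infty$

Let $H\le P$ be closed, and let $\pi:H\to S_\infty$ be a continuous surjective homomorphism. Such a map between Polish groups is open and has a Borel right inverse $\lambda$ [2, §1.2].

There is a Borel probability measure $\nu$ on $S_\infty=\operatorname{Sym}(\mathbb N)$ with two properties.

**(α)** Any prescribed restriction to a finite set $A$ has probability at most $2^{-|A|/2}$.

**(β)** For every $\tau\in S_\infty$, the permutation $\tau\sigma$ has an infinite orbit for $\nu$-almost every $\sigma$.

Indeed, take the law of $\sigma_1\sigma_2$, with independent factors. Let $\sigma_1$ be distributed according to a measure witnessing the Dougherty–Mycielski theorem. Let $\sigma_2$ swap each pair $\{2n,2n+1\}$ independently with probability $1/2$. Conditioning on $\sigma_1$ gives (α), and conditioning on $\sigma_2$ gives (β).

Choose open sets $D_i\ni z_i$ and a basis of open identity neighborhoods
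$$W_0\supseteq W_1'\supseteq W_1\supseteq W_2'\supseteq\cdots$$
such that, for all $u\in D_i$,
$$u^{-1}W_i'u\subseteq W_{i-1},\qquad uW_iu^{-1}\subseteq W_i',\qquad D_i^{-1}D_i\subseteq W_i.\tag{2}$$
By continuity, the three conditions can be arranged in this order, shrinking $D_i$ each time. The set $E=\bigcap_m\bigcup_{i\ge m}D_i$ is a dense $G_\delta$. We show that $\lambda_*\nu$ witnesses that it is Haar null.

Fix $g,h\in P$, and put $\mathcal E_i=\{\sigma:g\lambda(\sigma)h\in D_i\}$. We must show that almost every $\sigma$ lies in only finitely many $\mathcal E_i$.

Let $A_i$ be the set of common fixed points of $\pi(H\cap hW_ih^{-1})$, and let $B_i$ be that of $\pi(H\cap g^{-1}W_i'g)$. These sets are finite because $\pi$ is open. Both sequences increase to $\mathbb N$ because $\pi$ is continuous.

Let $\sigma\in\mathcal E_i$ and $k=\lambda(\sigma)$. By (2),
$$k^{-1}(g^{-1}W_i'g)k\subseteq hW_{i-1}h^{-1},\qquad k(hW_ih^{-1})k^{-1}\subseteq g^{-1}W_i'g.$$
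Intersecting with $H$, applying $\pi$ and taking fixed points gives
$$\sigma A_{i-1}\subseteq B_i\subseteq\sigma A_i.\tag{3}$$
The last condition in (2) shows that all members of $\mathcal E_i$ agree on $A_i$.

Let $I=\{i:A_i\ne A_{i-1}\}$. The numbers $|A_i|$, $i\in I$, are distinct. So (α) gives $\sum_{i\in I}\nu(\mathcal E_i)<\infty$. Almost every $\sigma$ therefore lies in only finitely many $\mathcal E_i$ with $i\in I$.

If $i\notin I$ and $\sigma\in\mathcal E_i$, then (3) gives $\sigma A_i=B_i$. Put $J=\{i:|A_i|=|B_i|\}$. If $J$ is finite, we are done. Otherwise there is $\tau\in S_\infty$ with $\tau B_i=A_i$ for all $i\in J$, since both sequences are increasing exhaustions of $\mathbb N$.

If $\sigma$ lies in infinitely many $\mathcal E_i$ with $i\notin I$, then $\tau\sigma$ preserves $A_i$ for infinitely many $i$. All its orbits are then finite. By (β), this has probability zero. This proves case (i).

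### 6.2. Groups with a complete left-invariant metric

Let $\rho$ be such a metric on $P$. In this subsection, a neighborhood means an open neighborhood of $1$. Write $W^V=\bigcup_{v\in V}vWv^{-1}$.

**Claim.** *There is a neighborhood $V$ such that, for every neighborhood $U$, some neighborhood $W$ satisfies $U\not\subseteq\overline{W^V}$.*

Suppose not. Let $V_n$ be the open ball of radius $2^{-n}$ about $1$. There are neighborhoods $U_n\subseteq V_n$ such that $U_n\subseteq\overline{W^{V_n}}$ for every $W$. Hence the Borel set
$$Y=P\setminus\bigcup_n\bigl(U_n\setminus U_{n+1}^{V_n}\bigr)$$
is comeager. By the Kuratowski–Ulam theorem, there is $g\in U_1\cap Y$, with $g\ne1$, such that $h^{-1}gh\in Y$ for comeager many $h$.

Put $h_1=1$. Suppose $h_n^{-1}gh_n\in U_n\cap Y$. Then the open set
$$\{h\in h_nV_n:h^{-1}gh\in U_{n+1}\}$$
is nonempty. Choose $h_{n+1}$ in it with $h_{n+1}^{-1}gh_{n+1}\in Y$.

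Since $\rho(h_n,h_{n+1})<2^{-n}$, the sequence converges to some $h$. But then $h^{-1}gh=1$, a contradiction. This proves the claim.

Using the claim, recursively choose elements $t_n$, decreasing symmetric neighborhoods $W_n$, and numbers $\delta_n>0$ such that:

- $\rho(t_n,1)<2^{-n}\min(1,\delta_1,\dots,\delta_{n-1})$;
- $r^{-1}t_nr'\notin W_n^V$ whenever $\rho(r,1),\rho(r',1)\le\delta_n$.

For a binary sequence $\epsilon$, the product $k_\epsilon=t_1^{\epsilon_1}t_2^{\epsilon_2}\cdots$ converges and depends continuously on $\epsilon$. Its tail after position $n$ is within $\delta_n$ of $1$. Let $\mu$ be its law when the $\epsilon_n$ are independent fair bits.

If $\epsilon,\epsilon'$ first differ at $j\le n$, then $k_\epsilon^{-1}k_{\epsilon'}$ lies outside $W_j^V$, and hence outside $W_n^V$. Choose neighborhoods $N_n$ with $N_n^{-1}N_n\subseteq W_n$. For $g\in P$ and $v\in V$, all $\epsilon$ with $k_\epsilon\in gN_nv^{-1}$ then have the same first $n$ bits. So
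$$\mu(gN_nv^{-1})\le2^{-n}.$$

The dense $G_\delta$ set $E_0=\bigcap_m\bigcup_{n\ge m}z_nN_n$ therefore satisfies $\mu(gE_0v^{-1})=0$ for all $g\in P$ and $v\in V$.

Put $E=\bigcap_jE_0z_j$, which is comeager. Given $g,h\in P$, choose $j$ with $z_jh\in V^{-1}$. Then $\mu(gEh)\le\mu(gE_0z_jh)=0$. This proves case (ii).

### 6.3. The groups of Theorem 1 involve $S_\infty$

Assume Theorem 1(b), with $\Omega$ unbounded. We adapt the coloring argument of Baldwin, Friedman, Koerwien and Laskowski, which is described and generalized by Allison [1].

We build $c:\Omega\to\mathbb N\cup\{*\}$, calling a point *colored* if its value is not $*$. We also build an increasing exhaustion of $\Omega$ by finite sets $B_n$, starting with $B_0=\emptyset$. At stage $n$, the map $c$ is defined on $\operatorname{bcl}(B_n)$, and all colored points there lie in $B_n$. We meet the following countably many requirements.

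**(R)** If $C\subseteq A$ are finite and $\chi:\operatorname{bcl}(A)\setminus\operatorname{bcl}(C)\to\mathbb N\cup\{*\}$ colors finitely many points, then $c\circ v$ extends $\chi$ for some $v\in G_C$.

To meet one requirement at stage $n$, use Lemma 5(i) to find $v\in G_C$ moving the domain of $\chi$ off $\operatorname{bcl}(B_n)$. Define $c=\chi\circ v^{-1}$ on the image. Let $B_{n+1}$ contain $B_n$, $vA$, $\omega_{n+1}$ and the newly colored points. Give the remaining points of $\operatorname{bcl}(B_{n+1})$ the value $*$.

Every color occurs, by (R) and because $\operatorname{bcl}(\emptyset)\ne\Omega$. Let $H\le G$ consist of the elements that preserve $c^{-1}(*)$ and permute the color classes. It is closed, and its action on colors is a continuous homomorphism $H\to S_\infty$. We show that this homomorphism is onto.

Fix $\sigma\in S_\infty$, and put $\sigma(*)=*$. For $p\in G$ and finite $C$, call $(p,C)$ *$\sigma$-admissible* if $C$ contains all colored points of $\operatorname{bcl}(C)$ and $c\circ p=\sigma\circ c$ on $\operatorname{bcl}(C)$. The pair $(1,\emptyset)$ is $\sigma$-admissible. Also, $(p,C)$ is $\sigma$-admissible exactly when $(p^{-1},pC)$ is $\sigma^{-1}$-admissible.

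Given an admissible $(p,C)$ and $B_n\supseteq C$, apply (R) to $pC\subseteq pB_n$ and the restriction of $\sigma\circ c\circ p^{-1}$. The resulting $v\in G_{pC}$ preserves $\operatorname{bcl}(pC)$ and fixes its colored points, so it preserves $c$ there. Hence $(vp,B_n)$ is admissible, and $vp$ agrees with $p$ on $C$.

Extend $p$ and $p^{-1}$ alternately in this way. The limit is an element $g\in G$ with $c\circ g=\sigma\circ c$. This completes the proof of Theorem 3. ∎

## 7. Proof of Theorem 4

We construct a group in which fixing a rational forces fixing all smaller rationals. This feature comes from Knight's model [9]; related groups are studied, for other purposes, in [10]. We also need a small interval to the right to be fixed. All intervals below are taken in $\mathbb Q$, and $G_a$ denotes the stabilizer of $a$.

### 7.1. The group

**Lemma 9.** *There is a closed subgroup $G\le\operatorname{Aut}(\mathbb Q,<)$ with the following properties.*

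*(K1) If $g\in G$ fixes $a$, then $g$ fixes $(-\infty,b]$ pointwise for some $b>a$.*

*(K2) For all $a<b$ and all $c$, some $h\in G_a$ satisfies $hc\le b$.*

*Proof.* Enumerate all rational triples $a_i<b_i<c_i$, and choose irrationals $\xi_i$ with $a_i<\xi_i<b_i$. We construct $s_i\in\operatorname{Aut}(\mathbb Q,<)$ such that:

- $s_i$ is the identity below $\xi_i$;
- $s_ic_i<b_i$;
- the multigraph with one edge $x\to s_ix$ for each $i$ and each $x>\xi_i$ is a forest. In particular, it has no loops or parallel edges.

Build the restrictions of the $s_i$ to $(\xi_i,\infty)$ by a simultaneous back-and-forth construction, adding one edge at a time. The first task for $s_i$ is to map $c_i$ into $(\xi_i,b_i)$. Each later task puts a specified point of $(\xi_i,\infty)$ into its domain or range.

Whenever an edge must be added, its other endpoint can be chosen anywhere in a nonempty open interval. Choose it different from the specified point and from all endpoints of earlier edges. No cycle is ever created.

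Let $\Gamma=\langle s_i:i\in\mathbb N\rangle$, and let $G$ be its closure in $\operatorname{Sym}(\mathbb Q)$. Property (K2) holds by construction.

We first prove (K1) for $w=t_n\cdots t_1\in\Gamma$, where each $t_j$ is some $s_i^{\pm1}$. We use induction on $n$, the case $n=0$ being trivial. Suppose $wa=a$, and put $w_j=t_j\cdots t_1$.

*Case 1: for some $j$, we have $t_j=s_i^{\pm1}$ and $w_{j-1}a<\xi_i$.* There is $b>a$ with $w_{j-1}b<\xi_i$. Deleting $t_j$ does not change the action of $w$ on $(-\infty,b]$. The induction hypothesis applies to the shorter word.

*Case 2: there is no such $j$.* Then $a,w_1a,\dots,w_na$ is a closed walk in the forest. It must traverse some edge and immediately return along it. So two consecutive letters cancel, and the induction hypothesis applies again.

Now let $g\in G$ fix $a$. Choose $c>a$ and $\gamma\in\Gamma$ with $\gamma c=gc$. The element $\gamma^{-1}g$ is a limit of elements of $\Gamma$ fixing $c$, so it fixes $(-\infty,c]$ pointwise. Thus $g$ and $\gamma$ agree on $(-\infty,c]$, and (K1) for $g$ follows from (K1) for $\gamma$. ∎

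By (K1), the groups $G_a$ decrease as $a$ increases, and they form a neighborhood basis at the identity. Moreover,
$$G_a=\bigcup_{b>a}G_b.\tag{4}$$
By (K2), every $G_a$ is nontrivial. So $G$ is nondiscrete, and hence uncountable.

### 7.2. Translating compact sets

**Lemma 10.** *If $K\subseteq G$ is compact and $U\subseteq G$ is dense and open, then $\{(g,h):gKh\subseteq U\}$ is dense and open in $G^2$.*

*Proof.* Openness follows from compactness of $K$. Two-sided translates of $U$ are again dense and open. So, for density, it suffices to find for each $a_0$ elements $g,h\in G_{a_0}$ with $gKh\subseteq U$. We may assume $K\ne\emptyset$.

Since $K^{-1}a_0$ is finite, there is $a\ge a_0$ such that $ka\ge a_0$ for all $k\in K$. Choose $k_1,\dots,k_n\in K$ with
$$Ka=\{k_1a<k_2a<\dots<k_na\}.$$
Then $K\subseteq\bigcup_i k_iG_a$. By (4) and compactness, every $e>a$ sufficiently close to $a$ satisfies $K\subseteq\bigcup_i k_iG_e$. Take such an $e$ that also satisfies
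$$k_ie<k_{i+1}a\qquad(1\le i<n).\tag{5}$$
Choose rationals $a=e_0<e_1<\dots<e_n=e$, and put
$$C_i=k_iG_{e_i}=\{k\in G:ke_i=k_ie_i\}.$$
The sets $C_i$ cover $K$. We move them into $U$ one at a time, starting with $g=h=1$.

Suppose $g,h\in G_{a_0}$ satisfy $gC_jh\subseteq U$ for all $j<i$. The set $U'=g^{-1}Uh^{-1}$ is dense and open. So there are $u\in k_iG_{e_{i-1}}$ and $c\in\mathbb Q$ with $uG_c\subseteq U'$.

By (K2), choose $h'\in G_{e_{i-1}}$ with $h'c\le e_i$. Put
$$g'=u(h')^{-1}k_i^{-1}\in k_iG_{e_{i-1}}k_i^{-1}=G_{k_ie_{i-1}}.$$
Both $g'$ and $h'$ lie in $G_{a_0}$, since $k_ie_{i-1}\ge a_0$ and $e_{i-1}\ge a_0$. We have
$$g'C_ih'=u(h')^{-1}G_{e_i}h'=uG_{(h')^{-1}e_i}\subseteq uG_c\subseteq U'.$$

Now let $j<i$. The element $h'$ fixes $e_j$, since $e_j\le e_{i-1}$. The element $g'$ fixes $k_je_j$, since (5) gives
$$k_je_j<k_ia\le k_ie_{i-1}.$$
Therefore $g'C_jh'=C_j\subseteq U'$.

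So the pair $(gg',h'h)$ moves $C_1,\dots,C_i$ into $U$. After $n$ steps, all of $K$ has been moved into $U$. ∎

Let $E\subseteq G$ be comeager. Choose dense open sets $U_m$ with $\bigcap_mU_m\subseteq E$. For every compact $K$, Lemma 10 and the Baire category theorem give $g,h$ with $gKh\subseteq\bigcap_mU_m$. Thus $E$ contains a two-sided translate of every compact set, and it is not Haar null.

Finally, suppose a Borel Haar null set $B\subseteq G$ were nonmeager. It would be comeager in some nonempty open set. For a countable dense $D\subseteq G$, the set $DB$ would then be both comeager and Haar null, which is impossible.

Hence every Haar null subset of $G$ is meager, and $G$ is not the union of a meager set and a Haar null set. ∎

## References

1. S. Allison, *Classification strength of Polish groups: involving $S_\infty$*, arXiv:2304.00139.
2. H. Becker and A. S. Kechris, *The Descriptive Set Theory of Polish Group Actions*, Cambridge University Press, 1996.
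3. M. P. Cohen and R. R. Kallman, *Openly Haar null sets and conjugacy in Polish groups*, Israel J. Math. 215 (2016), 1–30.
4. U. B. Darji, M. Elekes, K. Kalina, V. Kiss and Z. Vidnyánszky, *The structure of random automorphisms of countable structures*, arXiv:1705.07593.
5. The same authors, *The structure of random automorphisms of the rational numbers*, arXiv:1808.07466, and *The structure of random automorphisms of the random graph*, arXiv:1808.06121.
6. The same authors, *The structure of random homeomorphisms*, arXiv:1705.01884.
7. R. Dougherty and J. Mycielski, *The prevalence of permutations with infinite cycles*, Fund. Math. 144 (1994), 89–94.
8. D. M. Evans and T. Tsankov, *Free actions of free groups on countable structures and property (T)*, arXiv:1312.5140.
9. J. F. Knight, *A complete $L_{\omega_1\omega}$-sentence characterizing $\aleph_1$*, J. Symbolic Logic 42 (1977), 59–62.
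10. *Nonarchimedean groups and the axiom of choice*, arXiv:2606.23618.
11. P. M. Neumann, *The structure of finitary permutation groups*, Arch. Math. 27 (1976), 3–17.
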